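\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\hW}{\widehat W}
\newcommand{\hT}{\widehat T}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}

\title{Tangent Spaces of Affine Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
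\maketitle

\begin{abstract}
We determine the Zariski tangent spaces of all Schubert varieties in the affine Grassmannian, and in every partial affine flag variety, of $\SL_n$, in arbitrary characteristic. The real tangents are spanned by the tangent lines of the invariant curves. The imaginary tangents are spanned by coroots, each of which is detected by two comparisons in the Bruhat order. This gives an explicit basis in the case of the affine Grassmannian, and a smoothness criterion in general.
\end{abstract}

\section{Introduction}

For Schubert varieties in the flag variety of $\SL_n$, the study of singularities rests on a theorem of Lakshmibai and Seshadri \cite{LSe}: at a torus fixed point, the tangent space is spanned by the tangent lines of the invariant curves. It can therefore be read off from the Bruhat order. In this paper we prove the corresponding theorem for \emph{affine} Schubert varieties, where the imaginary roots contribute tangents that belong to no invariant curve.

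In affine type $A$ the globally smooth and the globally rationally smooth Schubert varieties are classified \cite{BC,BM,RS}, and rational smoothness at a point is treated in \cite{GG}. In characteristic zero, the criterion of Polo and Kumar expresses tangent spaces through membership in Demazure modules \cite{Ku,Po}. To our knowledge, explicit descriptions in arbitrary rank have been given for two classes only, both in the affine Grassmannian. The first consists of the varieties ``of one string'', treated by Kuttler and Lakshmibai \cite{KL}. The second consists of the spherical Schubert varieties. Their smooth loci were found in \cite{EM,MOV}, and their tangent spaces are studied in \cite{BHY,KPZ,PZ}; see also \cite{KMWY}.

Let $K$ be an algebraically closed field of any characteristic, and put $A=K[[t]]$ and $F=K((t))$. Fix $n\ge2$. Let $\cG=\SL_n(F)$ and $\cP=\SL_n(A)$, and let $\cB\subset\cP$ consist of the matrices that are lower triangular modulo $t$. Let $\cQ\supseteq\cB$ be a parahoric subgroup, with Weyl group $W_\cQ$ inside the affine Weyl group $\hW$. The Schubert varieties in $\cG/\cQ$ are the reduced orbit closures
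\[
X(w)=\overline{\cB w\cQ/\cQ},
\]
where we always take $w$ to be the longest element of $wW_\cQ$. We denote an element $x\in\hW$ and the point $x\cQ$ by the same letter. This point lies in $X(w)$ if and only if $x\le w$. Every point of $X(w)$ is a $\cB$-translate of such a point.

Let $\hT$ be the product of the diagonal torus $T\subset\SL_n(K)$ with the group of loop rotations. We write $E(X(w),x)$ for the set of $\hT$-stable curves in $X(w)$ through $x$, and $TE(X(w),x)$ for the span of their tangent lines. These curves correspond to the reflections $s$ with $sx\le w$ and $sxW_\cQ\ne xW_\cQ$. The tangent space $T_x(\cG/\cQ)$ is a quotient of $\mathfrak{sl}_n(F)$, so we write tangent vectors as matrices, with $E_{ab}$ denoting the matrix units. Put $[n]=\{1,\dots,n\}$ and $\alpha_{ab}=\varepsilon_a-\varepsilon_b\in\ZZ^n$. A vector $\nu\in\ZZ^n$ with coordinate sum zero gives the translation $t^\nu=\operatorname{diag}(t^{\nu_1},\dots,t^{\nu_n})\in\hW$.

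Given $x\le w$, an integer $k\ge1$ and $a,b\in[n]$, we write
\[
a\sim_k b\quad\text{if}\quad t^{k\alpha_{ab}}x\le w\ \text{ and }\ t^{-k\alpha_{ab}}x\le w.
\]

\begin{thmABC}\label{A}
Let $X(w)\subset\cG/\cQ$ be any Schubert variety and let $x\le w$. Then each $\sim_k$ is an equivalence relation, and
\[
T_xX(w)=TE(X(w),x)\oplus\bigoplus_{k\ge1}\operatorname{span}_K\{t^{-k}(E_{aa}-E_{bb})\mid a\sim_k b\}.
\]
In particular, if $\sim_k$ has $n_k$ classes, then
\[
\dim T_xX(w)=|E(X(w),x)|+\sum_{k\ge1}(n-n_k),
\]
independently of the characteristic of $K$.
\end{thmABC}

Thus every tangent of real weight comes from a $\hT$-stable curve. Whether this is true was left open in \cite[Section~4.3]{KL}.

In the affine Grassmannian $\cG/\cP$ we index fixed points and Schubert varieties by vectors in $\ZZ^n$ with coordinate sum zero, and write $\nu\le\lambda$ if $t^\nu\in X(\lambda)$. For $\nu\le\lambda$ and $a\ne b$ put
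\[
k_{ab}=\max\{k\ge0\mid \nu-k\alpha_{ab}\le\lambda\}.
\]
A closed formula for this number is given in \eqref{eq:kab}. List $[n]$ as $a_1,\dots,a_n$ in increasing order of the \emph{heads} $h_a=a+n\nu_a$.

\begin{thmABC}\label{B}
For all $\nu\le\lambda$, the following vectors form a basis of $T_\nu X(\lambda)$:
\begin{align*}
&t^{\nu_a-\nu_b-i}E_{ab}, && a\ne b,\quad 1\le i\le k_{ab};\\
&t^{-i}(E_{aa}-E_{bb}), && (a,b)=(a_r,a_{r+1}),\quad 1\le r<n,\quad 1\le i\le k_{ab}.
\end{align*}
Hence $\dim T_\nu X(\lambda)=\sum_{a\ne b}k_{ab}+\sum_{r=1}^{n-1}k_{a_ra_{r+1}}$. Moreover, $T_\nu X(\lambda)$ is spanned by velocity vectors of morphisms $(\mathbb A^1,0)\to(X(\lambda),\nu)$.
\end{thmABC}

For comparison, Theorem~A of \cite{KL} assumes that $\lambda$ consists of one string and that $\operatorname{char}K=0$. It states that
\begin{equation}\label{eq:KL}
T_\nu X(\lambda)=T_\nu X(w_0^s)\cap T_\nu Y(\lambda).
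\end{equation}
Here $w_0^s=(-s(n-1),s,\dots,s)\ge\lambda$, and $Y(\lambda)$ is the classical Schubert variety indexed by $\lambda$ in an ordinary Grassmannian containing $X(w_0^s)$. Formula \eqref{eq:KL} is false for general $\lambda$ (see Example~\ref{ex:KL}), and Theorem~\ref{B} replaces it without any hypothesis on $\lambda$. The last assertion of Theorem~\ref{B} extends, in type $A$, a result of Kisin, Pappas and Zhou \cite{KPZ} on spherical Schubert varieties. That assertion fails in $\cG/\cB$ (see Example~\ref{ex:flag}).

Following \cite{KL}, call a reflection \emph{large} if, as a permutation of $\ZZ$, it moves some integer by more than $n$.

\begin{thmABC}\label{C}
A Schubert variety $X(w)\subset\cG/\cQ$ is smooth at $x\le w$ if and only if
\begin{enumerate}\itemsep=0pt
\item[{\rm 1)}] $|E(X(w),x)|=\dim X(w)$, and
\item[{\rm 2)}] there is no pair $a\ne b$ with $t^{\alpha_{ab}}x\le w$ and $t^{-\alpha_{ab}}x\le w$.
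\end{enumerate}
For $\nu\le\lambda$ in the affine Grassmannian, condition {\rm 2)} is equivalent to each of the following:
\begin{enumerate}\itemsep=0pt
\item[{\rm 2$'$)}] no large reflection $s$ satisfies $\nu<s\nu\le\lambda$;
\item[{\rm 2$''$)}] $\nu$ is a vertex of the convex hull of $\{\mu\mid\mu\le\lambda\}$.
\end{enumerate}
\end{thmABC}

The necessity of 1) and 2$'$) is in \cite{KL}. At the end of Section~4 of that paper it is suggested that they are sufficient if imposed at every point of the interval $[\nu,\lambda]$. Theorem~\ref{C} proves this, and shows that it is enough to impose them at $\nu$.

Our approach is to bound the tangent space from above by the pole orders of minors, and from below by curves in subgroups $\SL_2(F)$. For spherical Schubert varieties this strategy comes from \cite{KPZ,PZ}, where the pole conditions are those of Finkelberg and Mirkovi\'c. For arbitrary $w$ two further ingredients are needed. An exchange argument shows that the imaginary part of the upper bound is spanned by coroots. Each of these is then realized as the difference of two curves that agree to first order.

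\begin{rem}
Theorem~\ref{C} decides for each point whether it is singular, but we do not list the irreducible components of the singular locus. The patterns of \cite{KL} do not produce all of them; see Remark~\ref{rem:patterns}.
\end{rem}

Section~\ref{sec:prelim} fixes notation and recalls the standard facts we use. Section~\ref{sec:minors} describes Schubert varieties, as sets, by the orders of minors. Section~\ref{sec:tangents} treats real and imaginary tangents and proves Theorem~\ref{A}. Section~\ref{sec:grass} proves Theorems~\ref{B} and~\ref{C} and ends with examples.

\section{Preliminaries}\label{sec:prelim}

General references for this section are \cite{Fa,Ku}.

\subsection{Lattices and the Weyl group}

Extend the standard basis $e_1,\dots,e_n$ of $F^n$ to a family $(e_j)_{j\in\ZZ}$ by $e_{j+n}=te_j$. For $p\in\ZZ$ let $L_p$ be the $A$-lattice with basis $e_{p+1},\dots,e_{p+n}$. Then $\cB$ is the common stabilizer of all the $L_p$.

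We regard $\hW$ as the group of permutations $x$ of $\ZZ$ with $x(j+n)=x(j)+n$ and $\sum_{j=1}^n(x(j)-j)=0$. Let $\bar x$ be the permutation of $[n]$ induced on residues. Choose $\dot x\in\cG$ with $\dot xe_j=\pm e_{x(j)}$.

For $g\in\cG$ put
\[
r_{p,q}(g)=\dim_K(gL_p+L_q)/L_q .
\]
This depends only on $\cB g\cB$, and $r_{p+n,q+n}=r_{p,q}$. We have $r_{p,q}(\dot x)=|\{j>p\mid x(j)\le q\}|$. The rank criterion for the Bruhat order \cite[Theorem~8.3.7]{BB}, conjugated by the automorphism $j\mapsto1-j$, reads
\begin{equation}\label{eq:bruhat}
x\le w\iff r_{p,q}(\dot x)\le r_{p,q}(\dot w)\quad\text{for all }p,q\in\ZZ.
\end{equation}

We put $[0]=\varnothing$. For a vector $\eta$ and $I\subseteq[n]$ we write $\eta(I)=\sum_{a\in I}\eta_a$. If $a,b\notin M$, we abbreviate $M\cup\{a\}$ and $M\cup\{a,b\}$ to $Ma$ and $Mab$.

\subsection{Schubert varieties and their tangent spaces}

Since $w$ is longest in its coset, the preimage of $X(w)$ in $\cG$ is
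\[
\cX(w)=\overline{\cB\dot w\cB}=\bigcup_{x\le w}\cB\dot x\cB .
\]
For large $N$ it is closed in the infinite-dimensional affine space $M_n(t^{-N}A)$, whose coordinates are the Laurent coefficients of the matrix entries. The map $\cG\to\cG/\cQ$ is a Zariski locally trivial $\cQ$-bundle, and $\cQ$ is a projective limit of smooth algebraic groups. So the ideal of the scheme-theoretic preimage of $X(w)$ consists of all polynomials vanishing on the set $\cX(w)$.

Put $\mathfrak q_x=\dot x(\operatorname{Lie}\cQ)\dot x^{-1}$. The map $\xi\mapsto(1+\epsilon\xi)\dot x\cQ$, where $\epsilon^2=0$, identifies $T_x(\cG/\cQ)$ with $\mathfrak{sl}_n(F)/\mathfrak q_x$. This quotient is the direct sum of the lines spanned by the vectors $t^jE_{ab}\notin\mathfrak q_x$ with $a\ne b$ (the \emph{real} part) and of the spaces $t^{-k}\mathfrak h$ with $k\ge1$ (the \emph{imaginary} part). Here $\mathfrak h\subset K^n$ is the space of traceless diagonal matrices.

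We call $\xi\in\mathfrak{sl}_n(F)$ \emph{tangent} if its class lies in $T_xX(w)$. By the above, taking $N$ large enough for $\xi\dot x$ as well,
\begin{equation}\label{eq:tangent}
\xi\text{ is tangent}\iff d\varphi_{\dot x}(\xi\dot x)=0\ \text{ for all polynomials }\varphi\text{ vanishing on }\cX(w).
\end{equation}

\subsection{Invariant curves}\label{sec:curves}

The $\hT$-stable curves through $x$ in $\cG/\cQ$ are the closures of the orbits
\[
\{(1+yt^jE_{ab})\dot x\cQ\mid y\in K\},\qquad a\ne b,\quad t^jE_{ab}\notin\mathfrak q_x .
\]
The second fixed point of this curve is $sx$, where the reflection $s$ exchanges $b$ and $a+jn$. It lies above $x$ in the Bruhat order exactly when $a+jn<b$. For $x\le w$, the curve is contained in $X(w)$ if and only if $sx\le w$.

The tangent lines of these curves are linearly independent. Together with Deodhar's inequality \cite{CP,Dy}, which is a statement about the Bruhat order alone, this gives
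\begin{equation}\label{eq:deodhar}
\dim TE(X(w),x)=|E(X(w),x)|\ge\dim X(w).
\end{equation}

\section{Minors and combinatorics}\label{sec:minors}

\subsection{Generic orders}

For subsets $I,J\subseteq[n]$ of equal size, let $\Delta_{I,J}$ be the minor with rows $I$ and columns $J$. The empty minor is $1$. We write $\ord$ for the $t$-adic valuation.

\begin{defn}
Put
\[
m_{I,J}=\min_{g\in\cX(w)}\ord\Delta_{I,J}(g),\qquad
d(I,J)=\max_{0\le p\le n}\bigl(|I\cap[p]|-|J\cap[p]|\bigr).
\]
\end{defn}

The function $d$ is nonnegative and satisfies the triangle inequality. Note that $d(Ma,Mb)$ equals $1$ if $a<b$ and $0$ if $a>b$.

\begin{lem}\label{lem:orders}
We have
\begin{equation}\label{eq:m}
m_{I,J}=\min_{|M|=|I|}\bigl(d(I,\bar wM)+\ord\Delta_{\bar wM,M}(\dot w)+d(M,J)\bigr).
\end{equation}
There is an element $g_0\in\cB\dot w\cB$ with $\ord\Delta_{I,J}(g_0)=m_{I,J}$ for all $I,J$. Furthermore, for subsets of equal size,
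\begin{equation}\label{eq:triangle}
m_{I,J}\le d(I,I')+m_{I',J'}+d(J',J).
\end{equation}
\end{lem}

\begin{proof}
We first show that $d(I,J)$ is the minimal order of $\Delta_{I,J}$ on $\cB$. A term of the minor is given by a bijection $J\to I$, and each entry above the diagonal contributes a factor $t$. For every $p$, at least $|I\cap[p]|-|J\cap[p]|$ rows in $[p]$ are matched with columns outside $[p]$. So each term has order at least $d=d(I,J)$.

Write $I=\{i_1<\dots<i_r\}$ and $J=\{j_1<\dots<j_r\}$. Taking $p=i_{u+d}$ shows that $j_u\le i_{u+d}$ for $1\le u\le r-d$. Hence some bijection uses at most $d$ entries above the diagonal. Take a general matrix with entries in $K$ on and below the diagonal and in $tK$ above it. Different bijections give different monomials in the entries, so its minors have the orders $d(I,J)$. Its determinant is a unit of $A$. Dividing one column by this unit, we obtain $\beta\in\cB$ with $\ord\Delta_{I,J}(\beta)=d(I,J)$ for all $I,J$.

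By the Cauchy--Binet formula, the right side of \eqref{eq:m} is a lower bound for $\ord\Delta_{I,J}$ on $\cB\dot w\cB$, and hence on its closure. For $z\in T$ we have
\[
\Delta_{I,J}(\beta\dot wz\beta)=\sum_M\Bigl(\prod_{a\in M}z_a\Bigr)\Delta_{I,\bar wM}(\beta)\,\Delta_{\bar wM,M}(\dot w)\,\Delta_{M,J}(\beta).
\]
The characters of $T$ in this sum are distinct. So for general $z$ the element $g_0=\beta\dot wz\beta$ attains all the bounds. Finally, \eqref{eq:triangle} follows from \eqref{eq:m} and the triangle inequality.
\end{proof}

\subsection{Projections of lattices}

Let $\pr_I\colon F^n\to F^I$ be the coordinate projection. For a lattice $L\subset F^n$, let $\vol_I(L)$ be the order of the determinant of an $A$-basis of $\pr_IL$. If $L\subseteq L'$, then $\vol_I(L)-\vol_I(L')=\dim_K\pr_IL'/\pr_IL$. For $0\le p\le n$ the lattice $L_p$ has the basis $te_1,\dots,te_p,e_{p+1},\dots,e_n$, so
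\begin{equation}\label{eq:vol}
\vol_I(gL_p)=\min_J\bigl(\ord\Delta_{I,J}(g)+|J\cap[p]|\bigr),\qquad g\in\cG.
\end{equation}
With $g_0$ as in Lemma~\ref{lem:orders}, we put
\begin{equation}\label{eq:mp}
m^p_I=\vol_I(g_0L_p)=\min_J\bigl(m_{I,J}+|J\cap[p]|\bigr),\qquad 0\le p\le n.
\end{equation}

\begin{lem}\label{lem:vol}
The following hold:
\begin{enumerate}\itemsep=0pt
\item[{\rm 1)}] $m_{I,J}=\max_{0\le p\le n}\bigl(m^p_I-|J\cap[p]|\bigr)$;
\item[{\rm 2)}] $m^p_{Ma}+m^p_{Mb}\le m^p_M+m^p_{Mab}$ for distinct $a,b\notin M$;
\item[{\rm 3)}] $m^p_I\le d(I,I')+m^p_{I'}$ whenever $|I|=|I'|$.
\end{enumerate}
\end{lem}

\begin{proof}
In 1), the inequality $\ge$ follows from \eqref{eq:mp}. For the other inequality consider the lattices $N_p=\pr_I(g_0L_p)$. They satisfy
\[
N_{p-1}=N_p+K\pr_I(g_0e_p),\qquad N_n=tN_0 .
\]
So the set $J_0$ of those $p\in[n]$ with $N_{p-1}\ne N_p$ has $|I|$ elements. The vectors $\pr_I(g_0e_p)$ with $p\in J_0$ give a basis of $N_0/tN_0$, hence an $A$-basis of $N_0$. Therefore $m^0_I=m_{I,J_0}$, and $m_I^p=m_{I,J_0}+|J_0\cap[p]|$ for every $p$. Now \eqref{eq:triangle} gives
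\[
m_{I,J}\le m_{I,J_0}+d(J_0,J)=\max_p\bigl(m^p_I-|J\cap[p]|\bigr).
\]

For 2), let $L$ be any lattice. The kernel of the surjection $\pr_{Ma}L\to\pr_ML$ is $t^jAe_a$, where $j=\vol_{Ma}(L)-\vol_M(L)$. Thus $j$ is the least order of the $a$-th coordinate of a vector in $L$ whose coordinates in $M$ vanish. This number cannot decrease when $M$ is replaced by $Mb$.

Assertion 3) follows from \eqref{eq:triangle} and \eqref{eq:mp}.
\end{proof}

The next proposition is a form, for $\SL_n$, of the theorem of Bezrukavnikov and Varshavsky \cite{BV} that an affine Schubert variety is an intersection of closures of semi-infinite orbits. We need it only as a statement about sets, and include a proof.

\begin{prop}\label{prop:set}
$\cX(w)=\{g\in\cG\mid \ord\Delta_{I,J}(g)\ge m_{I,J}\text{ for all }I,J\}$.
\end{prop}

\begin{proof}
The right side contains $\cX(w)$. It is stable under $\cB\times\cB$ by \eqref{eq:triangle} and the Cauchy--Binet formula. So it suffices to show that $x\le w$ whenever $\dot x$ belongs to it.

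Let $0\le p<n$ and $q\in\ZZ$. Both $\dot xL_p$ and $L_q$ are direct sums of their intersections with the lines $Fe_a$. Let $I$ be the set of $a\in[n]$ with $\dot xL_p\cap Fe_a\supseteq L_q\cap Fe_a$. By \eqref{eq:vol} we have $\vol_I(\dot xL_p)\ge\vol_I(g_0L_p)$. Hence
\begin{align*}
r_{p,q}(\dot x)&=\vol_I(L_q)-\vol_I(\dot xL_p)\\
&\le\vol_I(L_q)-\vol_I(g_0L_p+L_q)\le r_{p,q}(g_0)=r_{p,q}(\dot w).
\end{align*}
Now apply \eqref{eq:bruhat}.
\end{proof}

\subsection{The inequalities at a fixed point}

From now on we fix $x\le w$.

\begin{defn}
For $|I|=|J|$ put
\[
f(I,J)=\ord\Delta_{J,\bar x^{-1}J}(\dot x)-m_{I,\bar x^{-1}J},\qquad f(I)=f(I,I).
\]
For $a\ne b$ put
\[
k_{ab}=\min_Mf(Ma),\qquad c_{ab}=\min_Mf(Ma,Mb),
\]
where $M$ runs over the subsets of $[n]\setminus\{a,b\}$.
\end{defn}

We have $f(I)\ge0$ because $x\le w$, and $f(\varnothing)=f([n])=0$. Since $\dot x$ is a monomial matrix, Proposition~\ref{prop:set} says that for $g\in\cG$
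\begin{equation}\label{eq:local}
g\dot x\in\cX(w)\iff\ord\Delta_{I,J}(g)\ge-f(I,J)\quad\text{for all }I,J.
\end{equation}
Inequality \eqref{eq:triangle} gives $f(I,J)\ge f(J)-d(I,J)$. In particular,
\begin{equation}\label{eq:ck}
c_{ab}\ge k_{ba}-1\quad\text{and}\quad c_{ba}\ge k_{ab}\qquad\text{if }a<b.
\end{equation}

Let $\cG_{ab}\cong\SL_2(F)$ be the subgroup of $\cG$ that acts on $Fe_a+Fe_b$ and fixes the other standard basis vectors.

\begin{lem}\label{lem:block}
For $g\in\cG_{ab}$, we have $g\dot x\in\cX(w)$ if and only if
\[
\ord g_{aa}\ge-k_{ab},\quad \ord g_{bb}\ge-k_{ba},\quad \ord g_{ab}\ge-c_{ab},\quad \ord g_{ba}\ge-c_{ba}.
\]
In particular, for $k\ge0$ we have $t^{-k\alpha_{ab}}x\le w$ if and only if $k\le k_{ab}$.
\end{lem}

\begin{proof}
The minor $\Delta_{I,J}(g)$ vanishes unless $I$ and $J$ have the same intersection $M$ with $[n]\setminus\{a,b\}$. The remaining minors are $\Delta_{M,M}(g)=\Delta_{Mab,Mab}(g)=1$ and $\Delta_{Mi,Mj}(g)=\pm g_{ij}$ for $i,j\in\{a,b\}$. Now use \eqref{eq:local} and $f(I)\ge0$.
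\end{proof}

So the notation $k_{ab}$ agrees with that of the Introduction.

We next write $f(I)$ as a minimum of submodular functions, one for each lattice $L_p$. For $0\le p\le n$ put
\[
f_p(I)=\vol_I(\dot xL_p)-m^p_I .
\]
For $a\in[n]$, let $h^p_a$ be the unique number among $x(p+1),\dots,x(p+n)$ that is congruent to $a$ modulo $n$.

\begin{lem}\label{lem:fp}
For all $I$, and for distinct $a,b\notin M$, we have
\begin{enumerate}\itemsep=0pt
\item[{\rm 1)}] $f(I)=\min_pf_p(I)$;
\item[{\rm 2)}] $f_p(Ma)+f_p(Mb)\ge f_p(M)+f_p(Mab)$;
\item[{\rm 3)}] $f_p(Mb)-f_p(Ma)\le\lceil(h^p_b-h^p_a)/n\rceil$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J=\bar x^{-1}I$. Then $\vol_I(\dot xL_p)=\ord\Delta_{I,J}(\dot x)+|J\cap[p]|$, so 1) is Lemma~\ref{lem:vol}, 1).

Write $h^p_a=a+n\nu_a$. Then $\vol_I(\dot xL_p)=\nu(I)$ is additive in $I$, so 2) is Lemma~\ref{lem:vol}, 2). Finally, Lemma~\ref{lem:vol}, 3) gives
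\[
f_p(Mb)-f_p(Ma)\le\nu_b-\nu_a+d(Ma,Mb),
\]
and $d(Ma,Mb)=\lceil(b-a)/n\rceil$.
\end{proof}

\section{Real and imaginary tangents}\label{sec:tangents}

For $k\ge1$ define
\[
H_k=\{\eta\in K^n\mid \eta(I)=0\text{ for all }I\text{ with }f(I)<k\}.
\]
Taking $I=[n]$ shows that $H_k\subseteq\mathfrak h$. This equation is the trace relation of \cite{KL}, and the others are partial trace relations.

\begin{lem}\label{lem:upper}
Suppose that $\xi$ is tangent. Then $\ord\xi_{ab}\ge-c_{ab}$ for all $a\ne b$. For each $k\ge1$, the coefficient of $t^{-k}$ in the diagonal of $\xi$ lies in $H_k$.
\end{lem}

\begin{proof}
By \eqref{eq:local}, for $j<-f(I,J)$ the coefficient of $t^j$ in $\Delta_{I,J}(g\dot x^{-1})$ is a polynomial function of $g$ vanishing on $\cX(w)$. By \eqref{eq:tangent} it vanishes at $g=(1+\epsilon\xi)\dot x$. It remains to observe that
\[
\Delta_{Ma,Mb}(1+\epsilon\xi)=\pm\epsilon\,\xi_{ab},\qquad
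\Delta_{I,I}(1+\epsilon\xi)=1+\epsilon\sum_{a\in I}\xi_{aa}.\qedhere
\]
\end{proof}

We will show that these necessary conditions are also sufficient.

\subsection{Real tangents}

\begin{lem}\label{lem:real}
If $a\ne b$ and $j\ge-c_{ab}$, then the class of $t^jE_{ab}$ lies in $TE(X(w),x)$.
\end{lem}

\begin{proof}
Since $k_{ab},k_{ba}\ge0$, Lemma~\ref{lem:block} gives $(1+yt^jE_{ab})\dot x\in\cX(w)$ for all $y\in K$. So either $t^jE_{ab}\in\mathfrak q_x$, or the corresponding $\hT$-stable curve lies in $X(w)$.
\end{proof}

\subsection{Imaginary tangents}

We say that a set \emph{separates} $a$ and $b$ if it contains exactly one of them.

\begin{lem}\label{lem:imag}
For $a\ne b$ and $k\ge1$ the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[{\rm 1)}] $a\sim_kb$;
\item[{\rm 2)}] $k_{ab}\ge k$ and $k_{ba}\ge k$;
\item[{\rm 3)}] no set $I$ with $f(I)<k$ separates $a$ and $b$;
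\item[{\rm 4)}] $E_{aa}-E_{bb}\in H_k$;
\item[{\rm 5)}] $t^{-k}(E_{aa}-E_{bb})$ is tangent.
\end{enumerate}
In particular, $\sim_k$ is an equivalence relation.
\end{lem}

\begin{proof}
Conditions 1) and 2) are equivalent by Lemma~\ref{lem:block}. Conditions 2), 3) and 4) are equivalent by the definitions, and 5) implies 4) by Lemma~\ref{lem:upper}.

Assume 2). By symmetry we may take $a<b$. Then \eqref{eq:ck} gives $c_{ab}\ge0$ and $c_{ba}\ge k$. Consider the following elements of $\cG_{ab}$:
\[
g_1(y)=\begin{pmatrix}1+y^2t^{-k}&y\\ yt^{-k}&1\end{pmatrix},\qquad
g_2(y)=\begin{pmatrix}1&y\\ yt^{-k}&1+y^2t^{-k}\end{pmatrix}.
\]
By Lemma~\ref{lem:block}, both $g_1(y)\dot x$ and $g_2(y)\dot x$ lie in $\cX(w)$ for all $y\in K$. Put $\xi=t^{-k}(E_{aa}-E_{bb})$, so that $g_1(y)-g_2(y)=y^2\xi$. If $\varphi$ is a polynomial vanishing on $\cX(w)$, then
\[
0=\varphi(g_1(y)\dot x)-\varphi(g_2(y)\dot x)\equiv y^2\,d\varphi_{\dot x}(\xi\dot x)\pmod{y^3}.
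\]
So $\xi$ is tangent by \eqref{eq:tangent}. The last assertion is clear from 3).
\end{proof}

A space defined by equations $\eta(I)=0$ need not contain any vector $E_{aa}-E_{bb}$. For instance, the sets $\{1,2\}$, $\{1,3\}$ and $[4]$ cut out the line through $(1,-1,-1,1)$. The next proposition shows that this does not happen for $H_k$. Its proof is a variant of the uncrossing argument for submodular functions.

\begin{prop}\label{prop:span}
The space $H_k$ is spanned by the vectors $E_{aa}-E_{bb}$ that it contains.
\end{prop}

\begin{proof}
Let $Z$ be the set of those $a\in[n]$ for which some $\eta\in H_k$ has $\eta_a\ne0$. For $a\in[n]$ put $D_a=a-x^{-1}(a)$. We claim that
\begin{equation}\label{eq:claim}
f(I)<k,\quad a\in Z\cap I,\quad b\in Z\setminus I\qquad\Longrightarrow\qquad D_a<D_b .
\end{equation}

Write $I=Ma$. Choose $\eta\in H_k$ with $\eta_a\ne0$. Since $\eta(I)=0$, we have $\eta(M)\ne0$, and therefore $f(M)\ge k$. In the same way, an element of $H_k$ with nonzero $b$-th coordinate shows that $f(Mab)\ge k$.

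By Lemma~\ref{lem:fp}, 1) there is a $p$ with $f_p(Ma)\le k-1$, and for this $p$ we have $f_p(M)\ge k$ and $f_p(Mab)\ge k$. Part 2) of that lemma gives
\[
f_p(Mb)-f_p(Ma)\ge2k-2f_p(Ma)\ge2 ,
\]
and part 3) then gives $h^p_b-h^p_a>n$. The numbers $x^{-1}(h^p_a)$ and $x^{-1}(h^p_b)$ lie between $p+1$ and $p+n$, so they differ by less than $n$. By periodicity $D_a=h^p_a-x^{-1}(h^p_a)$, and likewise for $b$. Hence $D_b>D_a$, which proves \eqref{eq:claim}.

The numbers $D_a$ depend neither on $I$ nor on $p$. So \eqref{eq:claim} implies that any two of the sets $Z\cap I$ with $f(I)<k$ are comparable under inclusion. These sets therefore form a chain
\[
\varnothing=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_r=Z .
\]
Thus $H_k$ consists exactly of the vectors supported in $Z$ whose coordinates sum to zero on each $Z_i\setminus Z_{i-1}$. It is spanned by the $E_{aa}-E_{bb}$ with $a$ and $b$ in the same set $Z_i\setminus Z_{i-1}$.
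\end{proof}

\begin{rem}\label{rem:field}
The proof uses only the integers $f(I)$ and $f_p(I)$. It therefore also applies to the space $H_k^{\mathbb R}\subseteq\mathbb R^n$ defined by the same equations.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{A}]
Modulo $\mathfrak q_x$, every element of $\mathfrak{sl}_n(F)$ is the sum of finitely many of its homogeneous components. So Lemmas~\ref{lem:upper} and~\ref{lem:real} give
\[
T_xX(w)\subseteq TE(X(w),x)\oplus\bigoplus_{k\ge1}t^{-k}H_k .
\]
By Proposition~\ref{prop:span} and Lemma~\ref{lem:imag}, the space $t^{-k}H_k$ is spanned by the vectors $t^{-k}(E_{aa}-E_{bb})$ with $a\sim_kb$, and all of these are tangent. Hence equality holds. Finally, $H_k$ consists of the vectors whose coordinates sum to zero on every class of $\sim_k$, so $\dim H_k=n-n_k$.
\end{proof}

\section{The affine Grassmannian and smooth points}\label{sec:grass}

\subsection{A basis of the tangent space}

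Let $\cQ=\cP$, let $w$ be the longest element of $t^\lambda W_\cP$, and let $x=t^\nu$. Since $\cX(w)$ is stable under right multiplication by $\cP$, the number $m_{I,J}$ does not depend on $J$. Call it $m_I$. Minimizing \eqref{eq:m} over $J$, we find
\begin{equation}\label{eq:kab}
m_I=\min_{|M|=|I|}\bigl(d(I,M)+\lambda(M)\bigr),\qquad
k_{ab}=\min_{a\in I,\ b\notin I}\bigl(\nu(I)-m_I\bigr).
\end{equation}
Indeed, $f(I,J)=\nu(J)-m_I$. This also shows that $f(I)=f_0(I)$ and that
\begin{equation}\label{eq:cab}
c_{ab}=k_{ab}+\nu_b-\nu_a .
\end{equation}
The heads $h_a=a+n\nu_a$ are the numbers $h_a^0$, so Lemma~\ref{lem:fp}, 3) gives
\begin{equation}\label{eq:shift}
f(Ma)\le f(Mb)+\Bigl\lceil\frac{h_a-h_b}{n}\Bigr\rceil,\qquad
k_{ab}\le k_{ba}+\Bigl\lceil\frac{h_a-h_b}{n}\Bigr\rceil .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
We have $t^jE_{ab}\in\mathfrak q_x$ if and only if $j\ge\nu_a-\nu_b$. By Lemmas~\ref{lem:upper} and~\ref{lem:real} and by \eqref{eq:cab}, the first family of vectors is a basis of $TE(X(\lambda),\nu)$.

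Write $a\prec b$ if $h_a<h_b$. By \eqref{eq:shift}, replacing an element of $I$ by a $\prec$-smaller element outside $I$ does not increase $f(I)$. We claim that the classes of $\sim_k$ are intervals for $\prec$. Suppose that $a\prec c\prec b$ and $a\sim_kb$, but $c\not\sim_ka$. By Lemma~\ref{lem:imag}, some $I$ with $f(I)<k$ meets $\{a,b,c\}$ in $\{c\}$ or in $\{a,b\}$. In the first case replace $c$ by $a$, and in the second replace $b$ by $c$. The new set $I'$ has $f(I')<k$ and separates $a$ and $b$, a contradiction.

It follows that the vectors $E_{aa}-E_{bb}$ with $(a,b)=(a_r,a_{r+1})$ and $a\sim_kb$ form a basis of $H_k$. For $a\prec b$ we have $k_{ab}\le k_{ba}$ by \eqref{eq:shift}, so $a\sim_kb$ if and only if $k\le k_{ab}$. By Theorem~\ref{A}, the two families together form a basis of $T_\nu X(\lambda)$.

For the last assertion, let $a\prec b$ and $1\le k\le k_{ab}$. Consider the following matrix in the rows and columns $a,b$:
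\[
\xi=t^{-k}\begin{pmatrix}1&t^{\nu_a-\nu_b}\\-t^{\nu_b-\nu_a}&-1\end{pmatrix}.
\]
Its trace and determinant vanish, so $1+y\xi\in\cG_{ab}$. By Lemma~\ref{lem:block} and \eqref{eq:cab}, the curve $y\mapsto(1+y\xi)t^\nu\cP$ lies in $X(\lambda)$. Its velocity vector is congruent to $t^{-k}(E_{aa}-E_{bb})$ modulo $TE(X(\lambda),\nu)$. So these curves and the $\hT$-stable curves span the tangent space.
\end{proof}

\subsection{Smooth points}

\begin{proof}[Proof of Theorem~\ref{C}]
First let $\cQ$ be arbitrary. By Theorem~\ref{A} and \eqref{eq:deodhar}, we have $\dim T_xX(w)=\dim X(w)$ if and only if condition 1) holds and all the $H_k$ vanish. Since $H_1\supseteq H_2\supseteq\cdots$, the latter means $H_1=0$. This is condition 2).

Now let $\cQ=\cP$. Consider the curve with tangent $t^{\nu_a-\nu_b-i}E_{ab}$, where $1\le i\le k_{ab}$. Its reflection $s$ exchanges $h_b$ and $h_a-in$. By Section~\ref{sec:curves}, $s$ is large and satisfies $s\nu>\nu$ exactly when
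\begin{equation}\label{eq:large}
h_a-h_b<(i-1)n .
\end{equation}
If 2) fails, there are $a\prec b$ with $k_{ab}\ge1$, and \eqref{eq:large} holds with $i=1$. Conversely, if \eqref{eq:large} holds, then \eqref{eq:shift} gives $k_{ba}\ge k_{ab}-(i-1)\ge1$, so $a\sim_1b$. Thus 2) and 2$'$) are equivalent.

If 2) fails, then $\nu$ is the midpoint of two points $\nu\pm\alpha_{ab}\le\lambda$, so 2$''$) fails. Suppose that 2) holds. By Proposition~\ref{prop:set}, all $\mu\le\lambda$ lie in the polytope
\[
\{\mu\in\mathbb R^n\mid\mu([n])=0,\ \mu(I)\ge m_I\text{ for all }I\}.
\]
The smallest face of this polytope containing $\nu$ has direction space $H_1^{\mathbb R}$, which is zero by Remark~\ref{rem:field}. So $\nu$ is a vertex of the polytope, and hence of the convex hull in 2$''$).
\end{proof}

\begin{rem}
Over $\mathbb C$, Gaetz and Gao \cite{GG} have shown that in the affine Grassmannian condition 1) is equivalent to rational smoothness at $\nu$. So the singular, rationally smooth fixed points are exactly those that satisfy 1) and are not vertices.
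\end{rem}

\subsection{Examples}

Kuttler and Lakshmibai point out that $Y(\lambda)$ does not detect the real tangents in general. Our first example shows that \eqref{eq:KL} also fails for imaginary tangents.

\begin{ex}\label{ex:KL}
Let $n=4$, $\lambda=(-2,0,0,2)$ and $\nu=(-1,-1,1,1)$. Then $m_I=-2$ for every proper nonempty subset $I$, and $\{1,2\}$ is the only such set with $f(I)=0$. So $\sim_1$ has the classes $\{1,2\}$ and $\{3,4\}$, and
\[
\xi=t^{-1}(E_{22}-E_{33})\notin T_\nu X(\lambda).
\]
We have $\mu\le w_0^s$ if and only if all coordinates of $\mu$ are at most $s$. Hence $\lambda\le w_0^s$ means $s\ge2$. In that case $\nu\pm\alpha_{23}\le w_0^s$, so $\xi\in T_\nu X(w_0^s)$.

In the ordinary Grassmannian, $t^{-1}E_{aa}$ is the tangent vector $e_{h_a}\mapsto e_{h_a-n}$. These four vectors have distinct weights for the maximal torus acting on $Y(\lambda)$. As $T_\nu Y(\lambda)$ contains $t^{-1}(E_{11}-E_{22})$ and $t^{-1}(E_{33}-E_{44})$, it contains all four. Thus $\xi$ lies in the right side of \eqref{eq:KL}.
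\end{ex}

The second example shows that a single curve cannot replace the pair of curves used in Lemma~\ref{lem:imag}.

\begin{ex}\label{ex:flag}
Let $n=3$, $\cQ=\cB$, $w=t^{(1,1,-2)}$ and $x=1$. Then $\dim X(w)=6$. Order the singletons as $1,2,3$ and the pairs as $12,13,23$. By \eqref{eq:m}, the values $f(I,J)$ for singletons and for pairs are, respectively,
\[
\begin{pmatrix}1&1&1\\1&1&1\\2&2&2\end{pmatrix},\qquad
\begin{pmatrix}0&0&0\\1&1&0\\1&1&1\end{pmatrix}.
\]
So $c_{ab}=0$ and $c_{ba}=1$ for $a<b$, which gives exactly six $\hT$-stable curves. Also $H_1=K(E_{11}-E_{22})$ and $H_2=0$. Thus $\dim T_xX(w)=7$.

A formal curve in $X(w)$ through $x$ lifts to a curve $1+y\xi+y^2\xi'+\cdots$ in $\cX(w)$. Let $\gamma t^{-1}(E_{11}-E_{22})$ be the imaginary part of $\xi$. The coefficient of $y^2$ in $\Delta_{12,12}$ is
\[
\xi_{11}\xi_{22}-\xi_{12}\xi_{21}+\xi'_{11}+\xi'_{22},
\]
and it must lie in $A$. The last three terms lie in $t^{-1}A$, so the coefficient of $t^{-2}$ gives $\gamma^2=0$. Hence the velocity vectors of all formal curves through $x$ span only the hyperplane $TE(X(w),x)$.
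\end{ex}

\begin{rem}\label{rem:patterns}
It is asked in \cite{KL} whether every maximal singular point of $X(\lambda)$ arises from one of the imaginary, real or exceptional patterns defined there. The classical theory shows that this is not so. Each of these patterns changes at most four coordinates of $\lambda$.

Take $n=5$ and $\lambda=(-2,0,1,-1,2)$. The $\cP$-orbit of $t^\lambda$ is an affine bundle over the flag variety of $\SL_5$. It meets $X(\lambda)$ in an open subset, namely the preimage of the Schubert variety of the permutation $53241$. The singular locus of the latter has a component indexed by $32154$ \cite{BW}. So $(0,1,2,-2,-1)$ is a maximal singular point of $X(\lambda)$, and it differs from $\lambda$ in all five coordinates.
\end{rem}

\end{document}
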